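\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[Rationality of conic bundles]
{Rationality of conic bundles over minimal surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\wN}{\widetilde{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
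\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{abstract}
We determine which standard conic bundles over minimal rational surfaces are rational.
This extends theorems of Beauville and Shokurov to characteristic two, with no restriction on the singularities or multiplicities of the discriminant divisor.
We give applications to Fano threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic $\neq 2$, Beauville \cite{Bea77} and Shokurov \cite{Sho83} solved the rationality problem for standard conic bundles $f:X\to S$ over minimal rational surfaces.
Their main tool is the Prym variety of an admissible double cover of the discriminant curve $\Delta$, which is nodal.
In characteristic two, the divisor $\Delta$ was defined in \cite{ABBB21} and studied by Tanaka \cite{Tan} with a view to the classification of Fano threefolds.
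He found that $\Delta$ can be non-reduced and very singular although $X$ is smooth, so the theory of admissible covers does not apply.
We prove that the rationality criterion holds nevertheless.

\begin{thm}[Theorem \ref{t-irr}]\label{i-1}
Let $k$ be an algebraically closed field of any characteristic.
Let $f:X\to S$ be a standard conic bundle over $k$, where $S$ is $\P^2$ or a Hirzebruch surface.
If $|2K_S+\Delta|\neq\emptyset$, then $X$ is irrational.
\end{thm}

Let $\pi:\wD\to\Delta$ be the scheme of lines in the fibres of $f$.

\begin{thm}[Theorem \ref{t-crit}]\label{i-2}
Let $f:X\to S$ be a standard conic bundle over $k$, where $S$ is a minimal rational surface.
Then $X$ is rational if and only if one of the following holds.
\begin{enumerate}
\item $S=\F_n$ and $\Delta\cdot F\leq 3$ for a fibre $F$ of some ruling of $S$.
\item $S=\P^2$ and $\deg\Delta\leq 4$.
\item $S=\P^2$, $\deg\Delta=5$, and $h^0(\wD,\pi^*\MO(1))=3$.
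\end{enumerate}
\end{thm}

\begin{cor}[Theorem \ref{t-222}, Theorem \ref{t-prim}]\label{i-3}
The following hold in every positive characteristic.
\begin{enumerate}
\item Every smooth complete intersection of three quadrics in $\P^6$ is irrational.
\item A primitive smooth Fano threefold of Picard number at least two is irrational if and only if it is of No.\ 2-2, 2-6, 2-8, or 3-1.
\end{enumerate}
\end{cor}

\subsection{Overview of proofs and contents}

In characteristic two, $\Delta$ need not be the quotient of $\wD$ by its involution $\sigma$.
In Section \ref{s-lines}, we identify $\pi_*\MO_{\wD}$ with the largest commutative quotient of the even Clifford algebra.
The reduced norm then gives a map $\Nm:\pi_*\MO_{\wD}\to\MO_\Delta$ with two properties which replace admissibility.
\begin{enumerate}
\item[(I)] The polar form of $\Nm$ is a perfect pairing.
\item[(II)] A section of norm zero is zero.
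\end{enumerate}
We also prove that $(K_S+\Delta)\cdot D=0$ for every multiple component $D$ of $\Delta$.

In Section \ref{s-prym}, we construct a Prym variety $P$ with a Pfaffian divisor $\Xi$.
If $X$ is rational, then $(P,\Xi)$ is a product of Jacobians, so $\Sing\Xi$ has codimension at most four in $P$.
This yields a subcurve $\Gamma=\{\delta_\Gamma=0\}$ of $\Delta$ and a large family of relations
\[
AC-B^2=\delta_\Gamma h,\qquad A,B,C\in H^0(S,K_S+\Gamma),\quad B\notin kA.
\]

In Section \ref{s-count}, we show that no such family exists.
We degenerate $S$ to a cone and $\Gamma$ to a union of distinct rulings, which reduces the problem to a computation with polynomials.
This treats all singularities of $\Delta$ at once and uses no Brill--Noether theory for singular curves.
Section \ref{s-crit} deals with small discriminants, and Section \ref{s-fano} with Fano threefolds.

\begin{rem}
The statements above are new only in characteristic two, but the proofs work in every characteristic.
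The obstruction we use is due to Clemens--Griffiths \cite{CG72}; see \cite{Mur73} and \cite{BW20} for positive characteristic.
The quadratic form in Lemma \ref{l-pf} and the arguments in Lemma \ref{l-move} and Lemma \ref{l-pencil} follow Mumford \cite{Mum71}, \cite{Mum74}.
In characteristic $\neq2$, the rational cases are due to Iskovskikh and Panin; see \cite{Pro18}.

The closest earlier work in characteristic two is by Ciurca \cite{Ciu24}.
He treats \'etale double covers of smooth curves and proves that smooth cubic threefolds are irrational.
Particular conic bundles were shown to be irrational by means of the Brauer group in \cite{ABBB21} and \cite{AA25}.

Over $\mathbb C$, the conclusion of Theorem \ref{i-1} was recently obtained for all rational surfaces $S$ by using quantum cohomology \cite{CKPZ}.
We do not prove this more general statement in positive characteristic.
\end{rem}

\section{Preliminaries}

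\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is algebraically closed.
For a variety $Y$, $H^i(Y)$ denotes $\Q_\ell$-cohomology with $\ell\neq\operatorname{char}k$. Tate twists are omitted.
\item A {\em conic bundle} $f:X\to S$ is the zero locus of a nowhere vanishing quadratic form $Q:\mathcal E\to\mathcal N$ in the bundle of lines in $\mathcal E$.
Here $\mathcal E$ and $\mathcal N$ are locally free of ranks three and one.
If locally
\[
Q=ax^2+by^2+cz^2+\alpha yz+\beta zx+\gamma xy,
\]
then the {\em discriminant} $\Delta$ is defined by
\[
\delta=4abc+\alpha\beta\gamma-a\alpha^2-b\beta^2-c\gamma^2.
\]
\item We call $f$ {\em standard} if $X$ is a smooth projective threefold, $S$ is a smooth projective surface, $f$ is generically smooth, and $f^{-1}(D)$ is irreducible for every prime divisor $D$ on $S$.
The last condition holds if $\rho(X)=\rho(S)+1$.
\item A component of $\Delta$ is {\em simple} if its multiplicity is one, and {\em multiple} otherwise.
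\item On $\F_n$, $F$ is a fibre and $E$ is a section with $E^2=-n$.
\item A {\em product of Jacobians} is a product of Jacobians of smooth projective curves, with the product polarisation.
\item For Witt's extension and cancellation theorems and other facts on quadratic forms in all characteristics, we refer to \cite{EKM08}. The hyperbolic plane is denoted by $\mathbb H$.
\end{enumerate}

\subsection{Known results}\label{ss-known}

\begin{enumerate}
\item[(A)] Let $f$ be standard.
Its closed fibres are smooth outside $\Delta$, pairs of distinct lines over smooth points of $\Delta$, and double lines over singular points of $\Delta$ \cite[Theorems 3.13 and 4.3]{Tan}.
\item[(B)] Let $X$ be a smooth projective rational threefold.
Then there is a birational morphism $Y\to X$, where $Y$ is obtained from $\P^3$ by successively blowing up points and smooth curves (Abhyankar; see \cite[Proposition 4.4]{CP08}).
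\item[(C)] A polarised direct factor of a product of Jacobians is a product of Jacobians, by uniqueness of the decomposition into indecomposable factors \cite[Section 2]{BW20}.
\item[(D)] If $(J,\Theta)$ is a product of Jacobians and $\dim J\geq4$, then $\dim\Sing\Theta\geq\dim J-4$.
For one Jacobian this follows from Riemann's singularity theorem and \cite{KL72}. For a non-trivial product it is clear.
\end{enumerate}

\section{The curve of lines}\label{s-lines}

Throughout this section, $f:X\to S$ is a standard conic bundle and $H:=K_S+\Delta$.
We first construct the norm map, and then obtain numerical restrictions on the components of $\Delta$.

\subsection{The norm map}

Let $\Lambda$ be the even Clifford algebra of $Q$ \cite{BK94}.
It is locally free of rank four and has a standard involution $x\mapsto\bar x$.
We write
\[
\Nrd x=x\bar x,\qquad \Trd x=x+\bar x,\qquad \langle x,y\rangle=\Trd(x\bar y).
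\]

\begin{dfn}
Let $\fa\subset\Lambda$ be the two-sided ideal generated by the commutators.
We set $R:=\Lambda/\fa$ and $\wD:=\Spec_S R$.
\end{dfn}

\begin{prop}\label{p-R}
The following hold.
\begin{enumerate}
\item The sheaf $\fa$ is locally free and contains $\Lambda(-\Delta)$. The determinant of $\fa\to\Lambda$ has divisor $2\Delta$.
In particular, $\wD$ is a curve without embedded points, with a finite morphism $\pi:\wD\to\Delta$.
\item We have $\Nrd(\fa)\subset\MO_S(-\Delta)$, and $\langle\,,\rangle:\fa\times\Lambda\to\MO_S(-\Delta)$ is perfect.
\item The involution, $\Nrd$, and $\Trd$ induce an involution $\sigma$ of $R$ and maps $\Nm,\Tr:R\to\MO_\Delta$.
The pairing $\langle\,,\rangle$ induces $R\simeq\sHom(R,\MO_\Delta)$. Hence $\omega_{\wD}\simeq\pi^*\omega_\Delta$.
\item The scheme $\wD$ parametrises the lines in the fibres of $f$.
It is an \'etale double cover of the smooth locus of $\Delta$.
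\end{enumerate}
\end{prop}

\begin{proof}
Locally, we may choose a basis $e_1,e_2,e_3$ of $\mathcal E$ and a trivialisation of $\mathcal N$ such that $a=1$.
Set $u:=e_1e_2$ and $v:=e_1e_3$.
Then $\Lambda$ has the basis $1,u,v,uv$ and the defining relations
\begin{equation}\label{e-rel}
u^2=\gamma u-b,\qquad v^2=\beta v-c,\qquad uv+vu=\beta u+\gamma v-\alpha.
\end{equation}
Moreover, $\Nrd(x+yu+zv)=Q(x,y,z)$.
The element $w:=uv-vu$ satisfies
\begin{gather*}
wu=\bar uw,\qquad wv=\bar vw,\qquad \Nrd w=-w^2=\delta,\\
\Trd w=\Trd(wu)=\Trd(wv)=0,\qquad \Trd(wuv)=-\delta.
\end{gather*}
These are polynomial identities over $\mathbb Z$.
They can thus be checked over $\Q(b,c,\alpha,\beta,\gamma)$, where they follow by completing squares.

We obtain $\fa=w\Lambda=\Lambda w$.
Multiplication by $w$ has determinant $(\Nrd w)^2$, which proves (1).
Next, $\Trd(wxy)$ is $-\delta$ times the coefficient of $uv$ in $xy$.
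By \eqref{e-rel}, this coefficient is a bilinear form whose matrix has zeros above the antidiagonal and $\pm1$ on it.
This proves (2).
Thus the maps descend to $R$.
A homomorphism $R\to\MO_\Delta$ is locally a linear form on $\Lambda$ sending $\fa$ into $(\delta)$, taken modulo those sending $\Lambda$ into $(\delta)$.
By (2), these two modules of linear forms are $\Lambda$ and $\fa$. Hence (3) holds.

Finally, a solution of \eqref{e-rel} in a commutative algebra is the same as a factorisation
\[
Q=(x+uy+vz)(x+(\gamma-u)y+(\beta-v)z),
\]
that is, a line in the conic.
The line attached to a character $\chi$ of $\Lambda$ is cut out by the linear forms $e\mapsto\chi(e'e)$ with $e'\in\mathcal E$, so it is independent of the basis.
Over the smooth locus of $\Delta$, the torsion-free sheaf $R$ is flat and each fibre of $\pi$ consists of two reduced points. This proves (4).
\end{proof}

Since $\Nm$ is multiplicative, applying it to transition functions defines a homomorphism of Picard schemes $\Nm:\Pic\wD\to\Pic\Delta$.
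For a line bundle $L$ on $\wD$, we get a quadratic map $\Nm:\pi_*L\to\Nm L$ and an isomorphism $L\otimes\sigma^*L\simeq\pi^*\Nm L$.
Under this isomorphism, $s\,\sigma(s)=\pi^*\Nm s$.

\begin{lem}\label{l-aniso}
A section $s$ of a line bundle on $\wD$ with $\Nm s=0$ is zero.
\end{lem}

\begin{proof}
As $\wD$ has no embedded points, we may localise at the generic point of a component of $\Delta$.
Let $(\MO,\varpi,\kappa)$ be this discrete valuation ring of $S$.

The conic over $\kappa$ has a non-smooth $\kappa$-rational point.
This is clear in characteristic $\neq2$.
In characteristic two, we take $[\alpha:\beta:\gamma]$ if it is defined. Otherwise, we use that $a,b,c$ are linearly dependent over $\kappa^2$, because $[\kappa:\kappa^2]=2$.
We may therefore assume that $\alpha,\beta,c\in(\varpi)$.
Since $X$ is regular at $[0:0:1]$, $c$ is a uniformiser.

The form $ax^2+\gamma xy+by^2$ is anisotropic over $\kappa$.
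Indeed, it is not a product of two independent linear forms, because $f$ is standard.
If it were a multiple of a square, we could write $Q=ax^2+\varpi Q'$, and $X$ would be singular along $x=\varpi=Q'=0$.

Hence we may assume $a=1$. For $\xi,\eta\in\MO[u]$, we have
\[
\Nrd(\xi+\eta v)=\Nrd\xi+c\Nrd\eta+\langle\xi,\eta v\rangle,\qquad \langle\MO[u],\MO[u]v\rangle\subset(\alpha,\beta).
\]
Thus the norm of an element of $\Lambda\setminus\varpi\Lambda$ has valuation $0$ or $1$.
It follows that
\[
\Lambda=\{x\in\Lambda\otimes k(S)\mid\Nrd x\in\MO\}.
\]
So $\Nrd x\in(\delta)$ implies $w^{-1}x\in\Lambda$, that is, $x\in\fa$.
\end{proof}

\subsection{Numerical properties}

\begin{lem}\label{l-chern}
The following hold.
\begin{enumerate}
\item If $D$ is a multiple component of $\Delta$, then $H\cdot D=0$.
\item $c_3(X)=2c_2(S)-H\cdot\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf P\to S$ be the ambient $\P^2$-bundle and write $[X]=2h$ in $\Pic(\mathbf P)_\Q$.
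Let $c_1,c_2$ be the Chern classes of the $\Q$-twisted bundle $\mathcal E\otimes\mathcal N^{-1/2}$.
Then $\Delta=-2c_1$ and $h^3+c_1h^2+c_2h=0$. On $X$, this gives
\[
f_*h=2,\qquad f_*h^2=\Delta,\qquad f_*h^3=2(c_1^2-c_2).
\]

(1) Since $X$ is smooth, $dQ$ is a nowhere vanishing section of $\Omega_{\mathbf P}(X)|_X$.
All fibres over $D$ are double lines.
Hence, on the integral surface $f^{-1}(D)_{\rm red}$, this section lies in the rank two subbundle $f^*\Omega_S(X)$. Therefore
\[
0=c_2(f^*\Omega_S(X))\cdot f^*D=(4h^2+2hK_S)\cdot f^*D=4H\cdot D.
\]

(2) We have
\begin{align*}
c(T_X-f^*T_S)&=\frac{1+(3h+c_1)+(3h^2+2c_1h+c_2)}{1+2h}\\
&=1+(h+c_1)+(h^2+c_2)-2(h^3+c_2h).
\end{align*}
The terms of positive degree push forward to $2$, $\Delta$, and $-\Delta^2$.
Multiplying by $c(T_S)$ gives (2).
\end{proof}

Let $N$ and $\wN$ be the normalisations of $\Delta_{\rm red}$ and $\wD_{\rm red}$.
Let $N_D$ and $\wN_D$ be their parts over a component $D$.
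If $D$ is simple, then $\wN_D\to N_D$ is a separable double cover, which is connected by Lemma \ref{l-aniso}.
If $D$ is multiple, then $\wN_D\to N_D$ is bijective.

\begin{lem}\label{l-genus}
If $D$ is a simple component of $\Delta$, then
\[
0\leq g(\wN_D)-g(N_D)\leq\tfrac12H\cdot D.
\]
\end{lem}

\begin{proof}
The first inequality is clear.
Let $I\subset\MO_\Delta$ be the ideal of sections supported on $D$, regarded as a subsheaf of $\MO_{N_D}$.
Let $\ff\neq0$ be the largest $\MO_{N_D}$-ideal contained in $I$.
Define $\tilde\ff\subset\MO_{\wN_D}$ in the same way from $R$.
Duality for finite morphisms and Proposition \ref{p-R}(3) give
\[
2g(N_D)-2=H\cdot D-\operatorname{colength}\ff,\qquad
2g(\wN_D)-2=2H\cdot D-\operatorname{colength}\tilde\ff.
\]
It suffices to show that the ideal norm $\Nm\tilde\ff$ is contained in $\ff$.

Localise at a closed point $x\in D$.
The norms of elements of $\tilde\ff$ lie in $I$.
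Their orders at the points of $N_D$ over $x$ can be prescribed arbitrarily, subject to being at least those of $\Nm\tilde\ff$.
Hence they span $\Nm\tilde\ff$ over $k$ modulo any non-zero ideal.
Since $I$ is a $k$-subspace containing $\ff$, we get $\Nm\tilde\ff\subset I$, and thus $\Nm\tilde\ff\subset\ff$.
\end{proof}

\section{Prym varieties}\label{s-prym}

The aim of this section is Proposition \ref{p-family}, which converts the rationality of $X$ into a statement on linear systems on $S$.

\begin{nota}\label{n-main}
Let $f:X\to S$ be a standard conic bundle such that either
\begin{itemize}
\item $S=\P^2$ and $\deg\Delta\geq5$, or
\item $S=\F_n$ and $|2K_S+\Delta|\neq\emptyset$.
\end{itemize}
Set $H:=K_S+\Delta$ and $g:=\frac12H\cdot\Delta+1$.
Let $\Delta_0\leq\Delta$ be the sum, with multiplicities, of the components $D$ with $H\cdot D=0$.
This notation is in force in Section \ref{s-prym} and Section \ref{s-count}.
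\end{nota}

\begin{lem}\label{l-H}
The following hold.
\begin{enumerate}
\item The divisor $\Delta-\Delta_0$ is reduced. If $\Delta_0\neq0$, then $S=\F_n$ with $n\geq1$ and $\Delta_0$ is a multiple of $E$. In particular, $H^0(S,K_S+\Delta_0)=0$.
\item We have $H^0(\MO_\Delta)=k$, and $H^0(\omega_\Delta)=H^0(S,H)$ has dimension $g\geq6$.
\item We have $h^0(R)=1$ and $h^1(R)=2g-1$. The map $\pi^*:H^0(\omega_\Delta)\to H^0(\omega_{\wD})$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
On $\P^2$, $H$ is ample.
On $\F_n$, a prime divisor $D$ other than the negative section is nef, so $H\cdot D\geq-K_S\cdot D>0$.
Thus (1) follows from Lemma \ref{l-chern}.

If $E\subset\Delta$, then $H\cdot E\geq0$ by Lemma \ref{l-chern} and Lemma \ref{l-genus}.
Otherwise $H\cdot E\geq K_S\cdot E=n-2$. Hence, for every standard conic bundle over $\F_n$,
\begin{equation}\label{e-HE}
H\cdot E\geq\min\{0,n-2\}.
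\end{equation}
In our situation we get $H\cdot F\geq2$ and $H\cdot E\geq-1$, and so $H^1(S,H)=0$.
Then (2) follows from Serre duality and Riemann--Roch.

By Lemma \ref{l-aniso}, $\Nm:H^0(R)\to k$ is anisotropic, so $h^0(R)=1$.
Proposition \ref{p-R} gives $-2\chi(R)=\chi(R\otimes\omega_\Delta)-\chi(R)=2H\cdot\Delta$, which determines $h^1(R)$.
An element of $\ker\pi^*$ vanishes on $\Delta-\Delta_0$, and hence comes from $H^0(S,K_S+\Delta_0)=0$.
\end{proof}

\subsection{The Pfaffian divisor}

The differential of $\Nm:\Pic\wD\to\Pic\Delta$ is $H^1(\Tr)$, which is dual to $\pi^*$.
Hence $\Nm$ is smooth.
The identity component $P$ of its kernel is therefore a smooth group of dimension $g-1$, with
\[
T_0^*P=H^0(\omega_{\wD})/H^0(\omega_\Delta).
\]
The map $\Nm$ is surjective on $\Pic^0$, and $\omega_\Delta$ has degree zero on $\Delta_0$.
So there are line bundles $L$ with $\Nm L\simeq\omega_\Delta$.
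They satisfy $\omega_{\wD}\otimes L^{-1}\simeq\sigma^*L$ and $\chi(L)=0$.

\begin{lem}\label{l-move}
Assume that $\Nm L\simeq\omega_\Delta$.
\begin{enumerate}
\item A section of $L$ supported over $\Delta_0$ is zero.
\item If $x\in\wD$ lies over a smooth point of $\Delta$ and is not a base point of $L$, then $h^0(L(\sigma x-x))=h^0(L)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the norm of the section lies in $H^0(S,K_S+\Delta_0)=0$, and Lemma \ref{l-aniso} applies.
In (2), duality gives $h^1(L(\sigma x))=h^0(L(-x))=h^0(L)-1$.
Thus $H^0(L(\sigma x))=H^0(L)$, and hence $H^0(L(\sigma x-x))=H^0(L(-x))$.
\end{proof}

By Lemma \ref{l-move}, there is $L_0$ with $\Nm L_0\simeq\omega_\Delta$ and $h^0(L_0)=0$.
We set $P^+:=L_0\otimes P$.
For $L\in P^+$, we have a linear map
\[
\mu_L:\wedge^2H^0(L)\to T_0^*P,\qquad s\wedge t\mapsto t\,\sigma(s)\bmod H^0(\omega_\Delta).
\]
It is well defined because $s\,\sigma(s)=\pi^*\Nm s$.

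\begin{lem}\label{l-pf}
There is an effective divisor $\Xi$ on $P^+$ with the following properties.
\begin{enumerate}
\item $\MO(-2\Xi)$ is the determinant of cohomology of a Poincar\'e bundle $\mathcal L$ on $\wD\times P^+$.
\item For every $L\in P^+$, the number $r:=h^0(L)$ is even.
Near $L$, $\Xi$ is defined by the Pfaffian of an alternating $r\times r$ matrix $M$ whose kernel at each point $L'$ is $H^0(L')$.
The differential of $M$ at $L$ is $\pm\mu_L$.
\end{enumerate}
\end{lem}

\begin{proof}
Locally on $P^+$, we identify $\Nm\mathcal L$ with $\omega_\Delta$.
Let $\mathfrak d$ be the divisor cut out by a general, sufficiently ample curve on $S$, and let $p$ be the projection to $P^+$. Set
\[
V:=p_*(\mathcal L(\mathfrak d)/\mathcal L(-\mathfrak d)),\qquad
W:=p_*\mathcal L(\mathfrak d),\qquad
W':=p_*(\mathcal L/\mathcal L(-\mathfrak d)).
\]
The norm, followed by the connecting map $H^0(\omega_\Delta(2\mathfrak d)/\omega_\Delta)\to H^1(\omega_\Delta)=k$, is a quadratic form on $V$.
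Its polar form is non-degenerate by Proposition \ref{p-R}(3) and local duality.
Both $W$ and $W'$ are Lagrangian subbundles, of even rank $2\mathfrak d\cdot\Delta$.
The complex $W\to V/W'$ computes $Rp_*\mathcal L$, compatibly with base change.

The parity of the dimension of the intersection of two Lagrangians is locally constant.
So $h^0$ is even on $P^+$.
As the rank is even too, $W$ and $W'$ locally have a common Lagrangian complement.
Then $W$ is the graph of an alternating map $W'\to W'^\vee$.
Splitting off an invertible block gives $M$.
Since $\det M=\operatorname{Pf}(M)^2$ and $P^+$ is smooth, the local Pfaffian divisors glue, and (1) holds.

The derivative of $M$ in a direction $\xi\in T_0P\subset H^1(R)$ is the cup product $\xi:H^0(L)\to H^1(L)$.
Here $H^1(L)$ is identified with $H^0(L)^*$ by the polar form of the norm.
Its value on $(s,t)$ is thus, up to sign, the Serre pairing of $\xi$ with $t\,\sigma(s)$.
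\end{proof}

\begin{lem}\label{l-pencil}
Let $Z\subset\Sing\Xi$ be a subvariety of codimension at most four in $P^+$.
Then, for a general $L\in Z$, there are independent $s,t\in H^0(L)$ with $t\,\sigma(s)\in H^0(\omega_\Delta)$.
\end{lem}

\begin{proof}
If $h^0(L)=2$, then $\mu_L=0$ because $\Xi$ is singular at $L$.
Suppose $h^0(L)\geq4$.
As $L$ is general, $Z$ is smooth at $L$ and $M$ vanishes along $Z$.
So the image of $\mu_L$ lies in the conormal space of $Z$, and $\ker\mu_L$ has codimension at most four.
The Grassmannian of pencils in $H^0(L)$ has dimension at least four, and therefore meets $\P(\ker\mu_L)$.
\end{proof}

\subsection{The Clemens--Griffiths obstruction}

Let $p:\mathcal Z\to\wN$ be the family of lines and let $\iota:\mathcal Z\to X$ be the natural map.
We consider the adjoint maps
\[
\psi:=p_*\iota^*:H^3(X)\to H^1(\wN),\qquad \psi^t:=\iota_*p^*:H^1(\wN)\to H^3(X).
\]
The components of $N$ and $\wN$ over $\Delta_0$ are rational, by Lemma \ref{l-H}(1) and Lemma \ref{l-genus}.

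\begin{lem}\label{l-coh}
We have $b_3(X)=2g-2$. The map $\psi$ is injective with image $(\sigma-1)H^1(\wN)$, and
$(\psi a,\psi b)_{\wN}=-2(a,b)_X$ for $a,b\in H^3(X)$.
\end{lem}

\begin{proof}
The rational Chow groups of a smooth conic bundle are generated by pullbacks from the base and their products with the relative canonical class.
Apply this over $X\times(S\setminus\Delta)$ to the diagonal of $X$.
The remainder is supported on $X\times f^{-1}(\Delta)$, so it lifts to $X\times\mathcal Z$. We get
\[
H^i(X)=f^*H^i(S)+K_X\cdot f^*H^{i-2}(S)+\iota_*H^{i-2}(\mathcal Z).
\]
Hence $\psi^t$ is surjective and $b_1(X)=0$. Since $f$ is standard, $b_2(X)=b_2(S)+1$.
Lemma \ref{l-chern}(2) now gives $b_3(X)=H\cdot\Delta=2g-2$.

We compute $\psi\psi^t$ as in \cite{Bea77}.
It is induced by a divisor on $\wN\times\wN$ supported on pairs of lines in the same fibre.
Such a divisor is a combination of components of the diagonal and of the graph of $\sigma$.
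Over a curve transversal to $\Delta$ at a smooth point, the two lines are $(-1)$-curves on a smooth surface, and they meet transversally.
So the coefficients over simple components are $-1$ and $1$, and $\psi\psi^t=\sigma-1$.
For $a=\psi^tx$ and $b=\psi^ty$, we conclude that
\[
(\psi a,\psi b)=((\sigma-1)x,(\sigma-1)y)=-2(x,(\sigma-1)y)=-2(a,b).\qedhere
\]
\end{proof}

\begin{thm}\label{t-CG}
Assume that $X$ is rational.
Then $P$ is an abelian variety, $P\to\Pic\wN$ is finite, and $(P,\Xi)$ is a product of Jacobians.
\end{thm}

\begin{proof}
Take $\tau:Y\to X$ as in Subsection \ref{ss-known}(B).
Let $C$ be the disjoint union of the curves which are blown up, and let $(J,\theta)$ be its Jacobian.
The exceptional divisors give a correspondence identifying $V_\ell J=H^1(C)$ with $H^3(Y)$.
Under this identification, the Riemann form of $\theta$ is $-(\,,)_Y$.
We shall use that the kernels of $\Pic^0\wD\to\Pic^0\wN$ and $\Pic^0\Delta\to\Pic^0N$ are affine.

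\setcounter{step}{0}
\begin{step}\label{s-CG1}
There is a surjective homomorphism $\Phi:J\to P$ such that $J\to\Pic^0\wN$ induces $\pm\psi\tau_*$ on $V_\ell$.
\end{step}

\begin{proof}[Proof of Step \ref{s-CG1}]
Regard each exceptional divisor as a family of curves parametrised by a component of $C$.
Take the derived pullback of its structure sheaf to $C\times Y$ and push it forward to $C\times X$.
The resulting perfect complex has $\operatorname{ch}_0=\operatorname{ch}_1=0$, and its $\operatorname{ch}_2$ induces $\tau_*:H^1(C)\to H^3(X)$.

Pull this complex back to the family of lines over $C\times\wD$, push it forward to $C\times\wD$, and take the determinant.
This gives a morphism $C\to\Pic\wD$.
Since $C$ is complete, it induces a homomorphism $\Phi:J\to\Pic^0\wD$.
Base change to $\wN$ and Grothendieck--Riemann--Roch show that the induced map to $H^1(\wN)$ is $\pm\psi\tau_*$.

By Lemma \ref{l-coh}, $\Nm\circ\,\Phi$ becomes zero in $\Pic^0N$, and hence it is zero.
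So $\Phi(J)\subset P$.
The same lemma gives $\dim\Phi(J)=g-1=\dim P$.
\end{proof}

In particular, $P$ is an abelian variety and $P\to\Pic\wN$ is finite.

\begin{step}\label{s-CG2}
The pair $(P,\Xi)$ is a polarised direct factor of $(J,\theta)$.
\end{step}

\begin{proof}[Proof of Step \ref{s-CG2}]
Normalise $\mathcal L$ to be trivial along one point of $\wD$.
It is then numerically trivial along every point, as $\wD$ is connected.
In the Grothendieck group of coherent sheaves, $\MO_{\wD}$ and $\MO_{\wN}$ differ by classes of points and of rational curves over $\Delta_0$.
The determinant of cohomology is additive, and these classes contribute numerically trivial factors.
Thus $2\Xi$ is numerically the pullback of the theta class of $\wN$.

By Lemma \ref{l-coh}, the Riemann form of $\Phi^*\Xi$ is therefore
\[
-(\tau_*a,\tau_*b)_X=-(\tau^*\tau_*a,b)_Y.
\]
Since $\theta$ is principal, $\Phi^*\Xi$ corresponds to a symmetric endomorphism $\varepsilon$ of $J$.
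It acts on $V_\ell J$ as $\tau^*\tau_*$, so it is idempotent.
Hence $J=\varepsilon J\times(1-\varepsilon)J$ as principally polarised abelian varieties.
By Step \ref{s-CG1}, $\Phi$ kills the second factor and restricts to an isogeny $\varepsilon J\to P$.
This isogeny pulls $\Xi$ back to a principal polarisation, and so it has degree one.
\end{proof}

The theorem now follows from Subsection \ref{ss-known}(C).
\end{proof}

\subsection{Quadrics of rank three}

For an effective divisor $\Gamma$ on $S$ with equation $\delta_\Gamma$, let $\mathcal A(\Gamma)\subset|K_S+\Gamma|$ be the set of all $[A]$ such that
\[
AC-B^2=\delta_\Gamma h
\]
for some $B,C\in H^0(S,K_S+\Gamma)$ with $B\notin kA$ and some $h\in H^0(S,2K_S+\Gamma)$.

\begin{prop}\label{p-family}
Assume that $X$ is rational.
Let $Z\subset\Sing\Xi$ be a locally closed subvariety of codimension at most four in $P^+$.
Then there are a divisor $\Gamma$ with $\Delta_0\leq\Gamma\leq\Delta$ and a non-empty constructible set $\mathcal A\subset\mathcal A(\Gamma)$ with the following properties.
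\begin{enumerate}
\item $\dim\mathcal A\geq\frac12H\cdot\Gamma-3$.
\item No member of $\mathcal A$ contains a component of $\Gamma-\Delta_0$.
\item For $[A]\in\mathcal A$, the sections $A,B,C$, regarded in $H^0(S,H)$, can be chosen as
\[
A=\Nm s,\qquad B=t\,\sigma(s),\qquad C=\Nm t
\]
with $L\in Z$ and $s,t\in H^0(L)$.
\end{enumerate}
\end{prop}

Such a $Z$ exists by Theorem \ref{t-CG} and Subsection \ref{ss-known}(D).

\begin{proof}
For $\Gamma'\leq\Delta-\Delta_0$, let $\mathcal T(\Gamma')$ be the constructible set of pairs $(L,[s])$ with $L\in Z$ and $[s]\in\P(H^0(L))$ such that
\begin{itemize}
\item $\Gamma'$ is the sum of the components of $\Delta-\Delta_0$ over which $s$ vanishes, and
\item there is $t\notin ks$ which vanishes over $\Gamma'$ and satisfies $t\,\sigma(s)\in H^0(\omega_\Delta)$.
\end{itemize}
A general member of a pencil as in Lemma \ref{l-pencil} gives such a pair.
So we can choose $\Gamma'$ with $\dim\mathcal T(\Gamma')\geq\dim Z+1\geq g-4$.
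Set $\Gamma:=\Delta-\Gamma'$.

Define $A,B,C$ as in (3).
They vanish on $\Gamma'$, and so they come from $H^0(S,K_S+\Gamma)$.
Taking the norm of $t\,\sigma(s)=\pi^*B$ gives $AC=B^2$ on $\Delta$.
As $\Gamma$ and $\Gamma'$ have no common component, we get the required relation on $\Gamma$.
If $B=\lambda A$, then $(t-\lambda s)\sigma(s)=0$.
Thus $t-\lambda s$ is supported over $\Delta_0$, contrary to Lemma \ref{l-move}(1).
Hence $(L,[s])\mapsto[A]$ maps $\mathcal T(\Gamma')$ into $\mathcal A(\Gamma)$, and its image $\mathcal A$ satisfies (2) and (3).

For (1), fix $[A]$.
If $D$ is a component of $\Gamma-\Delta_0$, then the divisor of $s$ on $\wN_D$ pushes forward to that of $A$ on $N_D$.
This leaves finitely many possibilities for $L|_{\wN_D}$.
If $D\subset\Gamma'$, then the image of $P$ in $\Pic\wN_D$ has dimension at most $\frac12H\cdot D$ by Lemma \ref{l-genus}.
Since $P\to\Pic\wN$ is finite, $L$ varies in dimension at most $\frac12H\cdot\Gamma'$.
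For a fixed $L$, the quadratic map $\Nm:\P(H^0(L))\to|H|$ is a morphism by Lemma \ref{l-aniso}, and hence is finite. Therefore
\[
\dim\mathcal A\geq g-4-\tfrac12H\cdot\Gamma'=\tfrac12H\cdot\Gamma-3.\qedhere
\]
\end{proof}

\section{Irrationality}\label{s-count}

In this section, we bound $\dim\mathcal A(\Gamma)$ from above and deduce Theorem \ref{i-1}.
We start with the case of a union of rulings on a cone.

\subsection{The case of cones}

Fix integers $m\geq1$ and $d\geq0$, and a squarefree form $\varphi\in k[x_0,x_1]$ of degree $d+m+2$.
Let $z$ be a variable of weight $m$.
For $0\leq e\leq d/m$, let $V_e$ be the space of polynomials
\[
A=A_0+A_1z+\dots+A_ez^e,
\]
where $A_i\in k[x_0,x_1]$ is a form of degree $d-mi$.
Let $\mathcal B_e\subset V_e$ be the set of all $A$ with $A_e\neq0$ such that
\[
AC-B^2=\varphi h,\qquad B,C\in V_e,\qquad B\notin kA,\qquad\deg_zh<e
\]
for some $B,C,h$. For $e=0$, the last condition means $h=0$.

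\begin{lem}\label{l-cone}
The codimension of $\mathcal B_e$ in $V_e$ is
\begin{enumerate}
\item at least one in all cases,
\item at least two if $e\geq1$,
\item at least three if $e\geq1$ and $d\geq m+2$, and
\item at least four if $e\geq2$ and $d\geq m+2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $e=0$, then $AC=B^2$, so $A$ is not squarefree. Assume $e\geq1$.
Let $\mu(A)$ be the largest degree of a form whose square divides $A_e$.
We call a zero $p$ of $\varphi$ {\em special} if $A(p,z)$ is not a squarefree polynomial of degree $e$.
Let $\nu(A)$ be the number of special zeros.

\setcounter{step}{0}
\begin{step}\label{s-c1}
The set of $A\in\mathcal B_e$ with $\mu(A)+\nu(A)\leq3$ has codimension at least $2e+1$.
\end{step}

\begin{proof}[Proof of Step \ref{s-c1}]
Write $B_e/A_e=u/v$ in lowest terms.
Since $A_eC_e=B_e^2$, $v^2$ divides $A_e$.
The polynomial $G:=vB-uA$ has weight $d+\deg v\leq d+\mu(A)$, and $\deg_zG<e$.
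At a non-special zero $p$, $A(p,z)$ divides $B(p,z)$, so $G(p,z)=0$.
The number of such zeros is
\[
d+m+2-\nu(A)>d+\mu(A)-m.
\]
Hence $G$ does not involve $z$. Now compare degrees in $z$ in the identity
\[
v^2\varphi h=A\,(v^2C-u^2A-2uG)-G^2.
\]
The bracket must vanish, and $G^2=-v^2\varphi h$.
So $v\varphi$ divides $G$, which forces $G=0$ by degree.
Thus $vB=uA$ and $v^2C=u^2A$.
As $B\notin kA$, we have $\deg v\geq1$, and $v^2$ divides $A$.
The polynomials with $A_e\neq0$ which are divisible by the square of a linear form in $x_0,x_1$ form a set of codimension at least $2(e+1)-1$.
\end{proof}

\begin{step}\label{s-c2}
Among polynomials with $A_e\neq0$, the set where $\mu(A)+\nu(A)\geq4$ has codimension at least two.
If $d\geq m+2$, then it has codimension at least four, except possibly along the codimension three subspace $\{A_1=0\}$ when $d=m+2$ and $e\geq2$.
\end{step}

\begin{proof}[Proof of Step \ref{s-c2}]
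Suppose that $A_e$ has a factor $v^2$ with $\deg v=\mu'$ and vanishes at $j$ given points.
Then it has at most $\deg A_e-\mu'-j$ other distinct zeros.
So this condition has codimension at least $\mu'+j$.
This settles the case $e=1$, where the special zeros are zeros of $A_1$.

Assume $e\geq2$. A special zero $p$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $A_e(p)=0$.
\item[(b)] $A_1(p)=0$.
\item[(c)] $A_1(p)\neq0$, and $-A_0(p)$ is one of the finitely many critical values of $\sum_{i\geq1}A_i(p)z^i$.
\end{enumerate}
Choose $\mu'\leq\mu(A)$ and disjoint sets of $j_a,j_b,j_c$ special zeros of these types, with $\mu'+j_a+j_b+j_c=4$.
There are finitely many such choices.
Imposing the conditions on $A_e$, $A_1$, and $A_0$ in turn gives codimension at least
\[
\mu'+j_a+\min\{j_b,\,d-m+1\}+\min\{j_c,\,d+1\}.
\]
This is at least two, since $d\geq2m$.
If $d\geq m+2$, it equals four unless $j_b=4$ and $d=m+2$, in which case $A_1=0$.
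\end{proof}

\begin{step}\label{s-c3}
If $d=m+2$ and $e\geq2$, then a general $A$ with $A_1=0$ is not in $\mathcal B_e$.
\end{step}

\begin{proof}[Proof of Step \ref{s-c3}]
Here $e\leq3$ and $\deg A_e\leq1$, so $\mu(A)=0$.
Unless $e=2=\operatorname{char}k$, the derivative of $A(p,z)$ is non-zero for every zero $p$ of $\varphi$.
Then $\nu(A)=0$ for a general $A_0$, and the proof of Step \ref{s-c1} shows that $A\notin\mathcal B_e$.

Let $e=2=\operatorname{char}k$ and suppose that $A\in\mathcal B_2$. Then $h\in k$.
As $A_2$ is squarefree, we may subtract a multiple of $A$ from $B$, and change $C$ accordingly, so that $B_2=0$.
Comparing coefficients gives
\[
C_2=C_1=0,\qquad A_2C_0=B_1^2,\qquad A_0C_0+B_0^2=h\varphi.
\]
So $B_1=A_2G$ for a form $G$, and $A_0A_2G^2+B_0^2=h\varphi$.
Here $G\neq0$, as otherwise $B=0$.
Differentiating in an affine coordinate, we get $(A_0A_2)'G^2=h\varphi'$.
Note that $\varphi'\neq0$ because $\varphi$ is squarefree.
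But $A_0A_2$ is a general quartic, so its derivative is non-zero and has a root which is not a root of $\varphi'$.
This is a contradiction.
\end{proof}

The three steps together imply (1)--(4).
\end{proof}

\subsection{Degeneration to a cone}

Let $T$ be a general member of $|\MO(1)|$ on $\P^2$, of $|\MO(1,1)|$ on $\F_0$, or of $|E+nF|$ on $\F_n$ with $n\geq1$.
Then $T\simeq\P^1$, and $T$ is transversal to $\Delta$ by Lemma \ref{l-H}(1).
Set $m:=T^2$.
For $\Gamma\leq\Delta$ with $K_S+\Gamma$ effective, we define
\[
r(\Gamma):=\max\{i\mid H^0(S,K_S+\Gamma-iT)\neq0\}.
\]

\begin{prop}\label{p-codim}
The codimension of $\mathcal A(\Gamma)$ in $|K_S+\Gamma|$ is
\begin{enumerate}
\item at least one in all cases,
\item at least two if $r(\Gamma)\geq1$, and
\item at least four if $\Gamma=\Delta$ and $|2K_S+\Delta|\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $r:=r(\Gamma)$ and $d:=(K_S+\Gamma)\cdot T$.
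Let $r'$ be the largest $i\geq0$ with $H^0(S,2K_S+\Gamma-iT)\neq0$, or $-\infty$ if there is none.
As $-K_S-T$ is effective, $r'\leq r-1$. Moreover,
\begin{equation}\label{e-rr}
r'\leq r-2\qquad\text{if }\ \Gamma=\Delta\ \text{ or }\ d=mr.
\end{equation}
Indeed, $mr'\leq d-m-2$, which settles the case $d=mr$.
If $S$ is not $\F_n$ with $n\geq3$, then $-K_S-2T$ is effective.
If $n\geq3$ and $\Gamma=\Delta$, then $r=H\cdot F$ by \eqref{e-HE}, while $r'\leq H\cdot F-2$.

Filter the sections of each line bundle on $S$ by the order of vanishing along $T$.
The associated graded spaces embed multiplicatively in $k[x_0,x_1,z]$, where $z$ stands for the equation of $T$.
Every non-empty complete linear system on $S$ restricts to a complete linear system on $T$.
Hence $\operatorname{gr}H^0(S,K_S+\Gamma)=V_r$.
The initial form of $\delta_\Gamma$ is a squarefree form $\varphi$ of degree $\Gamma\cdot T=d+m+2$.

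Consider the following condition on $[A]$: for some $B\notin kA$, the linear map
\[
(C,\lambda,h)\mapsto AC-\lambda B^2-\delta_\Gamma h,\qquad\lambda\in k,
\]
is not injective.
Non-injectivity is a closed condition on the flag $kA\subset kA+kB$.
The Rees construction deforms the three spaces of sections involved, their multiplication, and $\delta_\Gamma$ to their graded versions over $\mathbb A^1$.
By semicontinuity of fibre dimension, it suffices to bound the set $\mathcal B\subset V_r$ defined by the graded condition.
There $\deg_zh\leq r'$.
If $\deg_zA>r'$, then $\lambda\neq0$, so we may take $\lambda=1$.

In particular, $\mathcal B\cap\{A_r\neq0\}\subset\mathcal B_r$. This proves (1).
If $r'\leq r-2$ and $\deg_zA=r-1$, then the coefficients of $z^{2r}$ and $z^{2r-1}$ give $B_r=C_r=0$, so $A\in\mathcal B_{r-1}$.
The subspace $V_{r-1}$ has codimension $d-mr+1$.
Thus (2) follows from Lemma \ref{l-cone} and \eqref{e-rr}.

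In (3), we have $r'\geq0$, and so $r\geq2$ and $d\geq m+2$.
By Lemma \ref{l-cone}, both $\mathcal B_r$ and $\mathcal B_{r-1}$ have codimension at least four in $V_r$.
The subspace $V_{r-2}$ has codimension $2(d-mr)+m+2$.
This is at least four unless $m=1$ and $d=r$.

In the remaining case, the codimension is three and $r'\leq r-3$.
Suppose that a general $A\in V_{r-2}$ lies in $\mathcal B$.
The coefficients of $z^{2r}$ and $z^{2r-2}$ give $B_r=0$ and $A_{r-2}C_r=B_{r-1}^2$.
As $A_{r-2}$ is not a square and $C_r\in k$, we get $C_r=B_{r-1}=0$.
The coefficient of $z^{2r-3}$ then gives $C_{r-1}=0$.
So $A\in\mathcal B_{r-2}$, contrary to Lemma \ref{l-cone}(1).
\end{proof}

\subsection{Proof of the irrationality theorem}

It remains to estimate the loss caused by passing to a subcurve.

\begin{lem}\label{l-eta}
Let $\Gamma$ be as in Proposition \ref{p-family}, and set
\[
\eta:=H\cdot\Gamma-2\dim|K_S+\Gamma|.
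\]
Assume that $\Gamma\neq\Delta$. Then $\eta>2$. If $r(\Gamma)=0$, then $\eta>4$.
\end{lem}

\begin{proof}
Set $\Gamma':=\Delta-\Gamma$ and $r:=r(\Gamma)$.
The divisor $\Gamma'$ is reduced and has no component in common with $\Gamma$.
Since $\mathcal A(\Gamma)\neq\emptyset$, we have $h^0(K_S+\Gamma)\geq2$.
If $H^1(S,K_S+\Gamma)=0$, then Riemann--Roch gives $\eta=\Gamma\cdot\Gamma'$.

On $\P^2$, we have $\deg\Gamma\geq4$, so $r\geq1$ and $\eta\geq4$.
On $\F_0$, let $\Gamma$ have bidegree $(a,b)$ with $a\leq b$.
Then $b\geq3$ and $r=a-2$.
If $a\geq3$, then $\eta\geq3$.
If $a=2$, then the first degree of $\Gamma'$ is at least two, so $\eta\geq2b\geq6$.

Let $S=\F_n$ with $n\geq1$.
Write $K_S+\Gamma\sim aE+dF$ with $a\geq0$ and $d\geq1$.
Then $\Gamma\cdot F=a+2$.
A horizontal prime divisor $D\neq E$ satisfies $\Gamma\cdot D\geq\Gamma\cdot T\geq n+3$.
There are three cases.

(i) $(K_S+\Gamma)\cdot E\geq0$.
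Then $r=a$ and $\eta=\Gamma\cdot\Gamma'$.
If $a\geq1$, then $\eta\geq3$. This is clear unless $\Gamma'=E$, and then $\eta=H\cdot E+2\geq3$.
If $a=0$, then $\Gamma'\cdot F\geq2$, so $\Gamma'$ has a horizontal component other than $E$.
Thus $\eta\geq5$ for $n\geq2$.
For $n=1$, we have $\Gamma\cdot E=d+1\geq2$, and $\eta\geq\Gamma\cdot(2E+F)\geq6$.

(ii) $(K_S+\Gamma)\cdot E<0$ and $H\cdot E\neq0$.
Then $\Delta_0=0$, and $E\not\subset\Gamma$ by Proposition \ref{p-family}(2).
So $0\leq\Gamma\cdot E<2-n$.
Hence $n=1$, $\Gamma\sim(d+3)T$, $r=d\geq1$, and $\eta=\Gamma\cdot\Gamma'$.
This is a multiple of $d+3$, and it is positive because $\Delta$ is connected.

(iii) $(K_S+\Gamma)\cdot E<0$ and $H\cdot E=0$.
Then $r=\lfloor d/n\rfloor<a$, and $H\sim a'T$ with $a'\geq\max\{a,2\}$.
As $h^0(K_S+\Gamma)=\sum_{i=0}^r(d-ni+1)$, we get
\[
\eta=a'(d+n+2)-(r+1)(2d-nr+2)+2\geq(r+1)\bigl(n(r+1)-d\bigr)+2>2.
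\]
If $r=0$, then $a'\geq2$ gives $\eta\geq2n+4$.
\end{proof}

\begin{thm}\label{t-irr}
Let $f:X\to S$ be a standard conic bundle with $S=\P^2$ or $S=\F_n$.
If $|2K_S+\Delta|\neq\emptyset$, then $X$ is irrational.
\end{thm}

\begin{proof}
Suppose that $X$ is rational.
Proposition \ref{p-family} gives $\Gamma$ with $\codim\mathcal A(\Gamma)\leq3-\eta/2$.
If $\Gamma=\Delta$, then $\eta=0$, contrary to Proposition \ref{p-codim}(3).
Otherwise, by Lemma \ref{l-eta}, the codimension is less than two, and it is zero if $r(\Gamma)=0$.
This contradicts Proposition \ref{p-codim}(1) and (2).
\end{proof}

\section{The rationality criterion}\label{s-crit}

In this section, we treat the discriminants not covered by Theorem \ref{t-irr}.
The only delicate case is that of plane quintics.

\subsection{Small discriminants}

\begin{lem}\label{l-small}
Set $\kappa:=k(\P^1)$.
A generically smooth conic bundle over $\P^1_\kappa$ whose discriminant has degree at most three is rational over $\kappa$.
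\end{lem}

\begin{proof}
Split $\mathcal E$ into line bundles.
The degrees of $a,b,c$ are congruent modulo two, and their sum is the degree of the discriminant.
If one of them is negative, then there is a section.
Otherwise they are $(0,0,0)$, $(1,1,1)$, or $(0,0,2)$.
In the first case, the conic is constant and has a $\kappa$-point by Tsen's theorem.
In the second case, the total space projects birationally onto $\P^2_\kappa$.
In the third case, $Q$ is a quadratic form in $x,y,t_0z,t_1z$, where $[t_0:t_1]\in\P^1_\kappa$.
The resulting quadric surface has a smooth plane section.
So it has a smooth $\kappa$-point by Tsen's theorem, and it is rational.
\end{proof}

\subsection{Plane quintics}

Part (3) below is Panin's theorem in characteristic $\neq2$.
Its proof uses a self-dual resolution and hyperbolic reduction, in the spirit of \cite{Kuz24}.

\begin{prop}\label{p-five}
Let $f:X\to\P^2$ be a standard conic bundle with $\deg\Delta=5$.
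\begin{enumerate}
\item $h^0(R(1))$ is $3$ or $4$.
\item If $h^0(R(1))=4$, then $X$ is irrational.
\item If $h^0(R(1))=3$, then $X$ is rational.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l-H}, $\Delta$ is reduced, $h^0(R)=1$, and $h^0(R(2))=11$.
Note that an identity between forms of degree at most four holds on $\P^2$ if it holds on $\Delta$.

(1) Suppose that $s,t\in H^0(R(1))$ are independent modulo linear forms.
As $6+3+3>11$, there is a relation $q+l_1s+l_2t=0$, with $q$ quadratic and $l_1,l_2$ linear.
We may assume that $l_1\neq0$, and that $l_2$ is zero or independent of $l_1$.
Taking norms gives $q^2\in(l_1,l_2)$.
So, after adding linear forms to $s$ and $t$, we have $q=0$.
Taking traces and norms in $l_1s=-l_2t$ shows that $\Tr s\in kl_2$ and $\Nm s\in kl_2^2$.
Then $\Nm(s-\lambda l_2)=0$ for some $\lambda\in k$, contrary to Lemma \ref{l-aniso}.

(2) Suppose that $X$ is rational.
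Since $\dim P=5$, we can apply Proposition \ref{p-family} to a curve $Z$ which does not contain the point $R(1)$.
The quadratic forms in Proposition \ref{p-family}(3) satisfy $AC=B^2$ and $B\notin kA$.
Hence $(A,B,C)=(l^2,ll',l'^2)$ for independent linear forms $l,l'$.
They have no common factor, so $\Gamma=\Delta$ and $\dim\mathcal A\geq2$.
We may thus take $l$ transversal to $\Delta$.

From $s\,\sigma(s)=l^2$ and $t\,\sigma(s)=ll'$, we get $lt=l's$.
So $s$ vanishes at both preimages of at least four of the five points of $\Delta\cap\{l=0\}$.
As $\Nm s=l^2$, $L$ is $R(1)$ or $R(1)(\sigma x-x)$, with $x$ over the fifth point.
The former is not in $Z$.
The latter has $h^0=3$ by Lemma \ref{l-move}, which contradicts Lemma \ref{l-pf}.

(3) Set $K:=k(\P^2)$.

\setcounter{step}{0}
\begin{step}\label{s-q1}
There is a resolution
\[
0\to\mathcal G=\MO(-5)\oplus\MO(-3)^{\oplus5}\to\mathcal F=\MO\oplus\MO(-2)^{\oplus5}\to R\to0
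\]
and a quadratic form $q:\mathcal F\to\MO$ lifting $\Nm$, whose polar form gives a perfect pairing $\mathcal G\times\mathcal F\to\MO(-\Delta)$.
\end{step}

\begin{proof}[Proof of Step \ref{s-q1}]
The graded module $\bigoplus_jH^0(R(j))$ is Cohen--Macaulay of dimension two, and it vanishes in negative degrees.
Let $0\to\mathcal G\to\mathcal F\to R\to0$ be its minimal resolution.
Lifting the coefficients of $\Nm$ on the generators defines $q$.
The polar form gives a map $\mathcal F\to\mathcal G^\vee(-\Delta)$ lifting the isomorphism
\[
R\simeq\sHom(R,\MO_\Delta)\simeq\mathcal Ext^1(R,\MO(-\Delta)).
\]
The dual resolution is also minimal, so this map is an isomorphism.
Thus generators of degree $j$ correspond to relations of degree $5-j$.
The only generator of degree at most one is $1\in H^0(R)$.
So there is no relation of degree at most two, and hence no generator of degree at least three.
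In degree two there are $11-6=5$ generators.
\end{proof}

\begin{step}\label{s-q2}
There are quadratic forms $Q_0,Q_1,Q_2$ on $k^5$ such that $\sum x_iQ_i$ is similar to $Q\perp\mathbb H$ over $K$.
\end{step}

\begin{proof}[Proof of Step \ref{s-q2}]
The sheaf $\mathcal M:=\Lambda\times_R\mathcal F$ is locally free of rank ten, and $\Nrd\perp-q$ takes values in $\MO(-\Delta)$ on it.
The dual lattice of $\fa\oplus\mathcal G$ is $\Lambda\oplus\mathcal F$, and the diagonal of $R\oplus R$ is its own orthogonal.
Hence $\mathcal M$ is unimodular.
Its even Clifford algebra is then an Azumaya algebra over an \'etale double cover of $\P^2$.
Both the cover and the Brauer class are trivial.

Since $K$ is a $C_2$-field, the anisotropic part of $\mathcal M_K$ has dimension at most four.
It has trivial discriminant and trivial Clifford invariant, so it is zero.
Thus $q\simeq\Nrd\perp\mathbb H$ over $K$.
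By Witt's theorem, the isometry can be chosen to send the generator $1\in\mathcal F$ to $1\in\Lambda$.

The orthogonal of $1$ in $\mathcal F_K$ is spanned by $\MO(-3)^{\oplus5}\subset\mathcal G$, because there is no non-zero map $\MO(-3)\to\MO(-5)$.
On this summand, $q/\delta$ has linear coefficients.
The orthogonal of $1$ in $\Lambda_K$ is $w^{-1}(K+Ku+Kv)$, on which $\Nrd$ is similar to $Q$.
\end{proof}

Choose a non-zero common zero $e\in k^5$ of $Q_0,Q_1,Q_2$ and a complement $k^4$ of $ke$.
Let $b_i$ be the polar form of $Q_i$.
By Witt cancellation, the form on $e^\perp/e$ over $K$ is similar to $Q$.
Hence $X$ is birational to the component $X'$ of
\[
\Bigl\{(x,y)\in\P^2\times\P^3\ \Big|\ \sum x_ib_i(e,y)=\sum x_iQ_i(y)=0\Bigr\}
\]
which dominates $\P^2$.
Both equations are linear in $x$.
So $X'$ is birational to $W\times\P^j$, where $W$ is its image in $\P^3$.
If $j=0$, then $W=\P^3$. If $j=2$, then $W$ is a conic.
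If $j=1$, then $W$ is birational to the inverse image in $X'$ of a general line on $\P^2$, which is a rational surface.
In each case, $X$ is rational.
\end{proof}

\begin{thm}\label{t-crit}
A standard conic bundle over a minimal rational surface is rational if and only if it satisfies one of (1)--(3) of Theorem \ref{i-2}.
\end{thm}

\begin{proof}
Let $S=\F_n$ with $n\neq1$.
If $\Delta\cdot F\leq3$ for some ruling, apply Lemma \ref{l-small} to its generic fibre.
Otherwise $2K_S+\Delta$ is effective.
This is clear for $n=0$.
For $n\geq2$, \eqref{e-HE} gives $H\sim aE+dF$ with $a\geq2$ and $d\geq na\geq n+2$.
Then Theorem \ref{t-irr} applies.

Let $S=\P^2$.
By Theorem \ref{t-irr} and Proposition \ref{p-five}, we may assume that $\deg\Delta\leq4$.
If $\deg\Delta\leq3$, apply Lemma \ref{l-small} to the generic line of a pencil.
If $\deg\Delta=4$, then $\Delta$ is reduced by Lemma \ref{l-chern}.
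Take the pencil of lines through a smooth point $p\in\Delta$.
On its generic line, we can write $Q\equiv xy$ modulo a uniformiser $\varpi$ at $p$.
Replacing $Q$ near $p$ by $\varpi^{-1}Q(\varpi x,y,z)$ lowers the degree of the discriminant to three.
So Lemma \ref{l-small} applies again.
\end{proof}

\section{Fano threefolds}\label{s-fano}

We now prove Corollary \ref{i-3}.
The conic bundle in the next proof is the one used in \cite{Bea77}. We check that it is standard in every characteristic.

\begin{thm}\label{t-222}
A smooth complete intersection $W\subset\P^6$ of three quadrics is irrational.
\end{thm}

\begin{proof}
Let $q_x$, $x\in\P^2$, be the net of quadrics.
Since $W$ is smooth, no point of $W$ is singular on any $q_x$, and the total space $\mathcal Q\subset\P^2\times\P^6$ of the net is smooth.
There is a line $l=\P(U)$ on $W$, by specialisation from characteristic zero.
The forms induced on $U^{\perp}/U$ give a ternary form $Q$ on $\P^2$, and Zariski locally $q\simeq Q\perp\mathbb H\perp\mathbb H$.
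If $Q$ vanished at $x$, then $q_x$ would be singular along a plane, and this plane would meet $W$.
So $Q$ defines a conic bundle $f:X\to\P^2$.
Its total space is smooth because $\mathcal Q$ is, and $\delta\in H^0(\MO(7))$.

Suppose that $\delta=0$.
The generic fibre is regular, so it is not geometrically a pair of distinct lines. Hence all closed fibres are double lines.
The computation in Lemma \ref{l-chern}(1) then gives $7-3=0$, which is false. So $f$ is generically smooth.

The two projections of $\mathcal Q$ give the following equality in the Grothendieck ring of varieties:
\[
[\P^6][\P^1]+\mathbb L^2[W]=[\P^2](1+\mathbb L+\mathbb L^4+\mathbb L^5)+\mathbb L^2[X].
\]
Comparing sixth Betti numbers gives $b_2(X)=b_2(W)+1=2$.
Thus $f$ is standard, and $X$ is irrational by Theorem \ref{t-irr}.

It remains to show that $W$ is birational to $X$.
On the blow-up of $W$ along $l$, the divisor defining the projection from $l$ to $\P^4$ has cube $4$.
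So this projection is generically finite.
A plane containing $l$ lies on some $q_x$, as this imposes two linear conditions once the plane meets $W\setminus l$.
It lies on only one $q_x$ unless it is tangent to $W$ at a point of $l$, and such planes form a surface in $\P^4$.
Hence a general $y\in W$ determines a point $(x,\langle l,y\rangle)\in X$.
Conversely, $(\langle l,y\rangle\cap W)\setminus l$ is finite and is defined by linear equations, so it is the reduced point $y$.
Therefore $W\dashrightarrow X$ is birational.
\end{proof}

\begin{thm}\label{t-prim}
Let $X$ be a primitive smooth Fano threefold in positive characteristic with $\rho(X)\geq2$.
Then $X$ is irrational if and only if it is of No.\ 2-2, 2-6, 2-8, or 3-1.
\end{thm}

\begin{proof}
We use the classification in \cite[Theorem 1.1]{AT}.
The threefolds of No.\ 2-24, 2-32, 2-34, 2-35, 2-36, 3-27, and 3-31 are $\P^1$-bundles over rational surfaces.
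Each of the others has an extremal conic bundle $f:X\to S$, which is generically smooth by \cite[Corollary 8]{MS03}.
The formula $\Delta\equiv-f_*K_{X/S}^2$ \cite[Theorem 1.1]{Tan} gives the following degrees.
\[
\begin{array}{c|cccccc}
\text{No.}&\text{2-2}&\text{2-6}&\text{2-8}&\text{2-18}&\text{3-1}&\text{3-2}\\\hline
S&\P^2&\P^2&\P^2&\P^2&\F_0&\F_0\\
\Delta&8&6&6&4&(4,4)&(2,5)
\end{array}
\]
Now apply Theorem \ref{t-crit}.
\end{proof}

\end{document}
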